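# Anomalous Wandering and Collapse of a Tracer Packet in the Fractional Fokker-Planck Equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the one-dimensional fractional Fokker-Planck equation with space exponent $1<\nu\le2$ and a random force that is white in time and has amplitude $t^\xi$. For every $\xi>-1/2$ and every force strength, we derive rigorously the long-time behavior of the mean square of the packet center. For $\xi>(1-\nu)/(2\nu)$ it grows as $t^\chi$, and we determine the amplitude. As $\xi$ increases, $\chi$ equals in turn $2\xi+1-1/\nu$, $2\xi+1+(2\xi-1)/\nu$, $\xi+\frac12+2\xi/\nu$ and $2\xi+1$. In the first three regimes the density has Gaussian fluctuations. The last begins at $\xi_c=\nu/(4-2\nu)$, beyond which the packet collapses although its particles make independent Lévy flights.

---

Transport in disordered media is often described by fractional kinetic equations [1]. For a force that is frozen in time, Fogedby [2] studied Lévy flights by the renormalization group. Rigorous results for frozen incompressible drifts include power-law superdiffusion at small Hurst exponent [3] and homogenization with Lévy noise [4]. A force that is white in time gives instead the Kraichnan model [5]. Its effect on the averaged density is simple, and the disorder shows itself in the motion of a packet within one realization.

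Much is known when such a medium is stationary in time and the steps of the tracer have finite variance. In one dimension the packet center has variance of order $t^{1/2}$ [6,7]. A quenched local limit theorem holds [8], and the density has Gaussian fluctuations of Edwards-Wilkinson type [9,10]. Gawędzki and Horvai [11] found that pairs of particles in a compressible flow can become sticky when the molecular noise is weak. For Brownian noise, Warren [12] proved convergence of any number of particles to the sticky Brownian motions of Refs. 13 and 14. Kim and Kong [15] introduced a force of amplitude $t^\xi$ into the fractional Fokker-Planck equation. For ordinary diffusion they reported a second moment $2Dt+\mathrm{const}\cdot b^2D^{-1/2}t^{2\xi+1/2}$, superdiffusive for $\xi>1/4$, and they left general scaling exponents open.

Our aim is to solve their space-fractional problem in one dimension, over their whole range $1<\nu\le2$ and without expanding in the force. The results are collected in Eqs. (25)–(29). Of the long-time laws, the case $\nu=2$, $\xi=0$ is covered by the work above. As in Refs. 7 and 10, we reduce the fluctuations to the time that two tracers spend together. The new difficulty is that this time depends on jumps at a microscopic scale which shrinks as the force grows.

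First, we specify the model. The density obeys

$$\partial_tP=-\partial_x(FP)-D|\partial_x|^\nu P,\qquad P(x,0)=\delta(x),\tag{1}$$

where $|\partial_x|^\nu$ has symbol $|k|^\nu$. The force is centered and Gaussian, with

$$\langle F(x,t)F(x',t')\rangle=b^2(tt')^\xi\,\epsilon^{-1}c_\epsilon(x-x')\,\delta(t-t'),\qquad c_\epsilon(x)=c(x/\epsilon).\tag{2}$$

Here $b,D,\epsilon>0$ and $\xi>-1/2$. The function $c$ is smooth, even, nonnegative, compactly supported and positive definite, with $c(0)=\int c=1$. Hence $\kappa=-c''(0)/2>0$, and $1-c(x)$ is comparable to $\min(x^2,1)$. The spatial delta function of Ref. 15 is the limit $\epsilon\to0$, which we also treat. We write

$$a(t)=b^2t^{2\xi}/\epsilon,\qquad A(t)=\int_0^ta(s)\,ds.$$

We read Eq. (1) in the Stratonovich sense. Thus $P$ is the law, given the force, of each of the tracers

$$dX_i=F(X_i,t)\,dt+dL_i,\qquad X_i(0)=0.\tag{3}$$

The first term is a stochastic differential in the sense of Ref. 16. The $L_i$ are independent stable processes with characteristic function $e^{-Dt|k|^\nu}$. An overbar denotes the average over the $L_i$, angular brackets the average over the force, and $E$ both averages. Under $E$, a set of $n$ tracers has the generator

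$$\mathcal L_n=\frac a2\sum_{i,j}c_\epsilon(x_i-x_j)\,\partial_i\partial_j-D\sum_i|\partial_i|^\nu.\tag{4}$$

Taking $n=1$ shows that $\langle P\rangle$ has the Fourier transform $e^{-Ak^2/2-Dt|k|^\nu}$. The mean second moment is therefore exactly $2Dt+A(t)$ for $\nu=2$, and it is infinite for $\nu<2$. The power $t^{2\xi+1/2}$ does not occur in it. We shall find that power instead in

$$V(t)=\big\langle\,\overline{x(t)}^{\,2}\big\rangle,$$

the part of the second moment due to the motion of the packet center. This quantity is finite for all $\nu>1$.

Let $\varphi$ have bounded derivatives of all positive orders, and put $u(s,x)=E\,\varphi'(x+X_1(t)-X_1(s))$. We apply Itô's formula to the solution of the backward equation for $\mathcal L_1$ with final value $\varphi$, and then average over $L_1$. This gives

$$\int\varphi\,(P-\langle P\rangle)\,dx=\int_0^t\!\!\int u\,P\,F\,dx\,ds.\tag{5}$$

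The right side is an Itô integral with quadratic variation

$$Q=\int_0^ta\,\overline{u(s,X_1)\,u(s,X_2)\,c_\epsilon(Z)}\,ds,\qquad Z=X_1-X_2.\tag{6}$$

In particular, $\varphi(x)=x$ gives $V(t)=\int_0^ta\,Ec_\epsilon(Z)\,ds$. The separation $Z$ has the generator $\mathcal L=a(1-c_\epsilon)\partial^2-2D|\partial|^\nu$. If the two tracers were independent, the density of $Z$ at the origin would be

$$p(t)=\int\langle P\rangle^2dx=\frac1{2\pi}\int e^{-A(t)k^2-2Dt|k|^\nu}dk.\tag{7}$$

We define three time-dependent lengths by

$$\frac{at}{\ell^2}+\frac{2Dt}{\ell^\nu}=1,\qquad \eta=\Big(\frac{2D\epsilon^2}{\kappa a}\Big)^{1/\nu},\qquad m_0=\epsilon\max(1,\epsilon/\eta).\tag{8}$$

The length $\ell$ is the width of $\langle P\rangle$, and $\eta$ is the Batchelor scale, at which compression and molecular noise balance. The model keeps its form when space and time are rescaled. By *reduced units* we mean those in which the observation time $t$ and the length $\ell(t)$ both equal one. In these units $a(s)=\alpha s^{2\xi}$ with $\alpha+2D=1$. Constants $C$ do not depend on $b,D,\epsilon$ or $t$.

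We now derive the basic identity, in reduced units. Let $\mu$ be an integrable function with rapidly decreasing Fourier transform $\hat\mu$. At each time define $\psi$ and $K$ by

$$\hat\psi=\frac{\hat\mu}{1+ak^2+2D|k|^\nu},\qquad \hat K=\frac{1+2D|k|^\nu}{1+ak^2+2D|k|^\nu}.$$

Then $a\psi''=K*\mu-\mu$, so that

$$(1-\mathcal L)\psi=\mu+ac_\epsilon\psi''=(1-c_\epsilon)\mu+c_\epsilon\,K*\mu\equiv R.\tag{9}$$

The kernel $K$ is a probability measure. Indeed, if $G$ is a nonzero complete Bernstein function, then so is $x/G(x)$ [17]. Taking $G=1+2Dx^{\nu/2}$ shows that $\hat K$ is completely monotone in $x=k^2$, so $K$ is a mixture of Gaussian laws. On any time interval $[s_0,1]$ with $s_0>0$ we also have

$$1+ak^2+2D|k|^\nu\ge C^{-1}(1+|k|^\nu),\tag{10}$$

whose reciprocal is integrable because $\nu>1$.

The first consequence is a pair of bounds. *With $w(z)=(1+z^2/\epsilon^2)^{-1}$, for all parameter values and any initial separation,*

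$$\frac1tE\int_{t/2}^tw(Z)\,ds\le\frac{Cm_0(t)}{\ell(t)},\qquad \frac1tE\int_{t/2}^t\big[(1-c_\epsilon)w\big](Z)\,ds\le\frac{C\epsilon}{\ell(t)}.\tag{11}$$

To prove them, use reduced units and take $\mu=\lambda/[\pi(\lambda^2+z^2)]$. By Eq. (10), $\psi$ and $\partial_s\psi$ are bounded, so Itô's formula gives $E\int_{1/2}^1R\,ds\le C$. The choice $\lambda=\epsilon$ yields the second bound.

For the first, take $\lambda=\min(\epsilon,\eta(1))$, so that $\lambda/\epsilon^2=1/m_0$. It suffices to show that $R\ge w/(Cm_0)$. For $|z|\ge\lambda$ the term $(1-c_\epsilon)\mu$ is already this large. For $|z|\le\lambda$ we have

$$R\ge\min(\mu,K*\mu),\qquad \mu\ge\frac1{2\pi m_0},\qquad K*\mu(z)\ge\frac13K*\mu(0).$$

For $|k|\le1/\lambda$ we have $1/\hat K\le1+(a/2D)|k|^{2-\nu}\le C\epsilon^2/\lambda^2$. Fourier inversion gives $K*\mu(0)\ge\lambda/(C\epsilon^2)$, which proves Eq. (11). By dyadic subdivision, the bounds extend to $[s_0t,t]$ with constants depending on $s_0$.

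Next, we consider any sequence of parameter values along which $m_0/\ell\to0$. We work in reduced units, fix $s_0\in(0,1)$, and put $Y=(X_1+X_2)/2$. Let $f(s,y)$, $\partial_sf$ and their $y$-derivatives be bounded along the sequence. Let $\mu$ have a constant integral, let $\|\mu\|_1$ and $\|\partial_s\hat\mu\|_\infty$ be bounded, and let $|\mu|$ concentrate at the origin. Define

$$I=\int_{s_0}^1\overline{f(s,Y)R(s,Z)}\,ds,\qquad J(f)=\int_{s_0}^1\!\int f\,\langle P\rangle^2\,dx\,ds.$$

We claim that

$$\langle I\rangle=J(f)\int\mu+o(1),\qquad \mathrm{Var}\,I=o(1)+O(m_0/\alpha).\tag{12}$$

Write $\mathcal L_2=\mathcal L_2^0+ac_\epsilon(\frac14\partial_Y^2-\partial_Z^2)$, where $\mathcal L_2^0$ generates two independent tracers. Let $\Pi$ be the jump measure of $L_1$, which is zero for $\nu=2$, and let $\Delta_y$ be the symmetric second difference with step $y$. The product rule gives

$$\Theta\equiv(\partial_s+\mathcal L_2^0)(f\psi)+f\mu=\partial_s(f\psi)+f\psi+\psi\,\mathcal L_2^0f+\frac12\int\Delta_{y/2}f\;\Delta_y\psi\;\Pi(dy).$$

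No spatial derivative of $\psi$ appears on the right. By Eq. (10), $f\psi$ and $\Theta$ are therefore bounded and equicontinuous in space. Itô's formula and Eq. (9) give

$$\int_{s_0}^1fR\,ds=\Phi+M+O\Big(\int_{s_0}^1c_\epsilon(Z)\,ds\Big),\qquad \Phi=\int_{s_0}^1\Theta\,ds-\big[f\psi\big]_{s_0}^1,\tag{13}$$

where $M$ is a martingale increment. The error term is bounded and tends to zero in mean square, by Eq. (11).

Eq. (11) and the integrability of $s^{2\xi}$ also give $E\int_0^1ac_\epsilon(Z)\,ds\to0$. Applying Eq. (4) to plane waves, we see that the joint characteristic functions of four tracers at finitely many times differ by $o(1)$ from those of independent tracers. By equicontinuity, $\mathrm{Var}\,\overline\Phi\to0$, and $E\Phi$ may be computed for an independent pair. For such a pair Itô's formula gives $E\Phi=E\int f\mu(Z)\,ds$. This equals $J(f)\int\mu+o(1)$, because $\langle P\rangle$ is bounded and uniformly Lipschitz for $s\ge s_0$.

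Finally, $\langle\overline M^{\,2}\rangle=E[M_{12}M_{34}]$, where the subscripts name two disjoint pairs of tracers. The relation $a\psi''=K*\mu-\mu$ bounds the gradient of $f\psi$ by $C/\alpha$. Only the force contributes to the covariation of the two martingales, so

$$E[M_{12}M_{34}]\le\frac C{\alpha^2}\,E\int_{s_0}^1ac_\epsilon(Z)\,ds\le\frac{Cm_0}\alpha.$$

This proves Eq. (12).

We now choose $\mu$ so that $R$ is close to a multiple of $c_\epsilon$. The outcome will be a length $m(s)$, comparable to $m_0(s)$, such that

$$\int_{s_0}^1\overline{f(s,Y)\,c_\epsilon(Z)}\,\frac{ds}{m(s)}-J(f)\longrightarrow0.\tag{14}$$

*The convergence holds for the expectation, and it holds in $L^1$ if $m_0/\alpha\to0$.* There are three cases.

The first case is $\eta/\epsilon\to0$, which occurs at long times for $\xi>0$. Put

$$g(r)=\gamma r^{-2}j(r),\qquad j(r)=e^{-r^{-\nu}/\nu^2},\qquad \gamma=\frac{\nu^{-2/\nu}}{\Gamma(1+1/\nu)}.$$

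This is a probability density on $r>0$. It is suggested by Dufresne's law for exponential functionals of Brownian motion [18]. Let $\mu_0$ be the probability density with $\hat\mu_0(k)=\int_0^\infty g(r)e^{-|rk|^\nu}dr$.

On functions of $rk$ we have $k^2\partial_k^2=r^2\partial_r^2$. One integration by parts then gives $\hat\mu_0''=|k|^{\nu-2}\hat\mu_0$ for $k\ne0$. As $k\to0$,

$$\frac{1-\hat\mu_0(k)}{|k|}\to\gamma\int_0^\infty\frac{1-e^{-y^\nu}}{y^2}\,dy=\gamma\,\Gamma(1-1/\nu).$$

This cusp contributes a delta function to $\hat\mu_0''$. Inverting the transform, we obtain

$$z^2\mu_0(z)+|\partial|^{\nu-2}\mu_0(z)=\sigma,\qquad \sigma=\frac{\Gamma(1-1/\nu)}{\pi\nu^{2/\nu}\,\Gamma(1+1/\nu)}.\tag{15}$$

The second term is bounded, so $\mu_0\le C/z^2$. We choose $\mu(z)=\mu_0(z/\eta)/\eta$ with $\eta=\eta(s)$, which satisfies the assumptions of Eq. (12), and we set

$$m=\frac{\epsilon^2}{\kappa\sigma\eta}=\frac{\epsilon^2}{\kappa\sigma}\Big(\frac{\kappa a}{2D\epsilon^2}\Big)^{1/\nu}.\tag{16}$$

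At $k=y/\eta$, the Fourier transform of $K*\mu-\psi$ is

$$\frac{\kappa\eta^2}{\epsilon^2}\,|y|^{\nu-2}\hat\mu_0(y)\,\Big[1+\frac{\eta^2}{ay^2}+\frac{\kappa\eta^2}{\epsilon^2}|y|^{\nu-2}\Big]^{-1}.$$

Here $\eta^2/a\to0$. This is clear if $\alpha\ge1/2$, and otherwise it follows from $\eta^2/a=\kappa\eta^{2+\nu}/(2D\epsilon^2)$. Since $\psi=O(1)=o(1/m)$, dominated convergence and Eq. (15) give, uniformly in $z$,

$$K*\mu=\frac{1+o(1)}m-\frac{\kappa z^2}{\epsilon^2}\,\mu.$$

We insert this into Eq. (9) and use $|1-c(x)-\kappa x^2c(x)|\le C\min(x^4,1)$. The result is

$$R=\frac{1+o(1)}m\,c_\epsilon+O\Big(\frac{(1-c_\epsilon)w}m\Big).\tag{17}$$

By Eq. (11), the errors have expected time integral $o(1)+O(\epsilon/m)\to0$. Hence Eq. (14) follows from Eq. (12).

The second case is $t\to\infty$ with $\xi<0$. The Péclet number $\beta=a\epsilon^{\nu-2}/(2D)$ then tends to zero. We take $\mu=c_\epsilon/\epsilon$. Since $0\le1-\hat K\le\beta|\epsilon k|^{2-\nu}$, Eq. (9) gives $R=(1+O(\beta))c_\epsilon/\epsilon$. Thus Eq. (14) holds with $m=\epsilon$.

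The third case is $t\to\infty$ with $\xi=0$, where $\beta$ is constant. For $\mu=v(z/\epsilon)/\epsilon$ with $v\in C_c^\infty$, dominated convergence gives $\epsilon R=(Tv)(z/\epsilon)+o(1)c_\epsilon$, where

$$Tv=(1-c)v+c\,K_\beta*v,\qquad \hat K_\beta=(1+\beta|k|^{2-\nu})^{-1}.$$

The kernel $K_\beta$ is a finite positive measure. Let $\Omega$ be a bounded open interval containing the support of $c$. We show that $TC_c^\infty(\Omega)$ is dense in $C_0(\Omega)$.

Suppose a finite signed measure $\omega$ on $\Omega$ annihilates this range. Then $(1-c)\omega+K_\beta*(c\omega)=0$ on $\Omega$. Extend $\omega$ by $-K_\beta*(c\omega)$ outside $\Omega$, so that the equation holds on the whole line. Its Fourier transform gives

$$|k|^\nu\hat\omega+\beta k^2\,\widehat{(1-c)\omega}=0,$$

which is the stationary forward equation for $Z/\epsilon$. The semigroup of this process preserves $C_b^2$, because Eq. (3) has smooth coefficients [16]. Hence $\omega$ is invariant. By Eq. (11), the time-averaged semigroup sends every compactly supported continuous function uniformly to zero. Therefore $\omega=0$, and the Hahn-Banach theorem gives the density.

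Choose $v_n\in C_c^\infty(\Omega)$ with $\|Tv_n-c\|_\infty\le1/n$. Eqs. (11) and (12) give

$$\limsup_{t\to\infty}\Big|\frac1\epsilon E\int_{s_0}^1c_\epsilon(Z)\,ds-J(1)\int v_n\Big|=O(1/n).$$

Since $J(1)$ is bounded above and below, the limit

$$m=\epsilon\lim_{n\to\infty}\int v_n\tag{18}$$

exists and does not depend on the choice of $v_n$. It is positive, as we see from Eq. (12) with $v=c$, for which $R=O(c_\epsilon/\epsilon)$. Letting $t\to\infty$ and then $n\to\infty$ proves Eq. (14). For $\nu=2$ the operator $T$ is a multiplication, and $m=\epsilon\int(1+\beta)c/[1+\beta(1-c)]\,dx$.

We turn to the opposite situation, in which $m$ is not small compared with $\ell$. Let $\xi\ge0$, define $m$ by Eq. (16), and suppose that in reduced units $\epsilon\to0$ and $m(1)\to m_*\in(0,\infty]$. Then $\eta/\epsilon\to0$ and $D/\alpha=O(\epsilon^{2\nu-2})\to0$. Thus $\alpha\to1$, and the $L_i$ vanish on the scale $\ell$.

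Each $X_i-L_i$ is a Brownian motion run with the clock $A$, so the tracers are tight. Along a subsequence and in a Skorokhod representation, they converge locally uniformly to continuous martingales $B_i$. The covariations $\int ac_\epsilon(X_i-X_j)\,ds$ converge to those of the $B_i$.

Where $B_i\ne B_j$ we have $c_\epsilon(X_i-X_j)\to0$. By the occupation formula, the quadratic variation of $B_i-B_j$ gives no mass to the set where $B_i=B_j$. The integral of $a(1-c_\epsilon)$ over this set must therefore tend to zero. Hence

$$c_\epsilon(X_i-X_j)\to\mathbf 1\{B_i=B_j\}\ \text{ in measure},\qquad d[B_i,B_j]=s^{2\xi}\,\mathbf 1\{B_i=B_j\}\,ds.\tag{19}$$

In particular, $(X_i-X_j)/\epsilon\to0$ in measure on the coincidence set.

It remains to find the rate at which coinciding particles separate. Like Warren [12], we use a convex function adapted to the linearized flow. His construction relies on the spherical symmetry of Brownian noise, which independent stable noises lack. Let $S_i$ be independent with characteristic function $e^{-|k|^\nu}$, and put

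$$H(x,r)=E\max_{i\le n}(x_i+rS_i),\qquad e_n=E\max_{i\le n}S_i.$$

Then $e_1=0$ and $e_2=2^{1/\nu}\Gamma(1-1/\nu)/\pi$.

For $i\ne j$, the quantity $H_{ij}=-\partial_i\partial_jH$ is the density for $i$ and $j$ to tie at the maximum. It is at most the density of $r(S_1-S_2)$ at $x_i-x_j$, so

$$0\le H_{ij}\le Cr^\nu|x_i-x_j|^{-1-\nu}.$$

A common shift of the $x_i$ shifts $H$ by the same amount, so $\sum_j\partial_i\partial_jH=0$. Also, $H$ is homogeneous of degree one in $(x,r)$, and it solves the fractional heat equation in the time $r^\nu$. These facts give

$$\sum_{i<j}(x_i-x_j)^2H_{ij}=r^2\partial_r^2H,\qquad \mathcal L_nH=a\sum_{i<j}\big[1-c_\epsilon(x_i-x_j)\big]H_{ij}+\frac D\nu r^{1-\nu}\partial_rH.$$

Put $\rho=2^{-1/\nu}\eta$. Since $|1-c(y)-\kappa y^2|\le C|y|^{1+\nu}$, we obtain, uniformly in $x$,

$$\mathcal L_nH=\frac{a\kappa}{\epsilon^2}\,\frac{r^2}{j(r/\rho)}\,\partial_r\big[j(r/\rho)\,\partial_rH\big]+O\big(ar^\nu\epsilon^{-1-\nu}\big).\tag{20}$$

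Fix a small $\delta>0$ and define

$$h(s,x)=\int_0^{\delta\epsilon}H(x,r)\,g(r/\rho)\,\frac{dr}\rho.$$

With this weight the main term of Eq. (20) is a total derivative. Using $\kappa\gamma\rho/\epsilon^2=1/(me_2)$, we find

$$\mathcal L_nh=\frac a{me_2}\Big[j(\delta\epsilon/\rho)\,\partial_rH(x,\delta\epsilon)+O(\delta^{\nu-1})\Big].\tag{21}$$

Here $j(\delta\epsilon/\rho)\to1$. The derivative $\partial_rH$ is the expectation of $S_i$ at the maximizing index, so it is bounded. By Eq. (19), $\partial_rH(X,\delta\epsilon)\to e_N$ in measure, where $N(s)$ is the number of the $B_i(s)$ that equal the maximum.

Writing $h=\int_0^{\delta\epsilon/\rho}g(r)H(x,\rho r)\,dr$ shows that

$$|h-\max_ix_i|+|\partial_sh|=o(1)(1+|x|)$$

on compact time intervals away from zero. The tracers have uniformly bounded moments of every order below $\nu$. We may therefore pass to the limit in Itô's formula for $h$, and then let $\delta\to0$. It follows that

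$$\max_iB_i(s)-\int_0^s\frac{r^{2\xi-2\xi/\nu}}{m_*}\,\frac{e_{N(r)}}{e_2}\,dr\quad\text{is a martingale.}\tag{22}$$

The same holds for every subset of the tracers.

Take $n=2$ and let $q(s)=\mathrm{Prob}(B_1(s)=B_2(s))$. If $m_*=\infty$, Eq. (22) gives $E|B_1-B_2|=0$, so $q=1$.

Suppose instead that $2\xi/\nu=\xi+\frac12$, so that $m=\Lambda\sqrt A$ with a constant $\Lambda$. We use $\theta=A(s)$ as time. By Eq. (19), the function $\phi=E\cos k(B_1-B_2)$ satisfies $\partial_\theta\phi=-k^2(\phi-q)$. We compute $E|B_1-B_2|=\pi^{-1}\int(1-\phi)k^{-2}dk$ from this equation, and compare with Eq. (22):

$$\int_0^\theta\frac{1-q(\theta')}{\sqrt{\pi(\theta-\theta')}}\,d\theta'=\frac2\Lambda\int_0^\theta\frac{q(\theta')}{\sqrt{\theta'}}\,d\theta'\qquad(\theta>0).\tag{23}$$

The constant $q=\Lambda/(\Lambda+\sqrt{4\pi})$ is a solution. To see that it is the only bounded one, note that the difference $d$ of two solutions satisfies

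$$\int_0^1d(\theta y)\Big[\frac1{\sqrt{\pi(1-y)}}+\frac2{\Lambda\sqrt y}\Big]dy=0\qquad(\theta>0).$$

For imaginary $z$, the integral of this kernel against $y^z$ is

$$\frac1{\frac12+z}\Big[\frac2\Lambda+\frac{\Gamma(1+z)}{\Gamma(\frac12+z)}\Big]=\frac1{\frac12+z}\Big[\frac2\Lambda+\frac1{\sqrt\pi}+\frac1{2\sqrt\pi}\int_0^1\frac{1-y^z}{(1-y)^{3/2}}\,dy\Big].\tag{24}$$

The last bracket has positive real part. Wiener's Tauberian theorem on the multiplicative group of positive numbers then gives $d=0$ almost everywhere.

We can now state the main result, in the original units. Put

$$\xi_0=\frac{1-\nu}{2\nu},\qquad \xi_1=\frac{2-\nu}{2\nu},\qquad \xi_c=\frac\nu{4-2\nu},$$

with $\xi_c=\infty$ for $\nu=2$. Let $m=\epsilon$ for $\xi<0$, and let $m$ be given by Eq. (18) for $\xi=0$ and by Eq. (16) for $\xi>0$.

*Let $1<\nu\le2$ and $b,D,\epsilon>0$. If $-\frac12<\xi<\xi_0$, then $V(t)$ has a finite limit. If $\xi\ge\xi_0$, then as $t\to\infty$*

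$$\big\langle\,\overline{x(t)}^{\,2}\big\rangle\sim\int_1^ta(s)\,\frac{m(s)p(s)}{1+m(s)p(s)}\,ds,\tag{25}$$

*in the sense that the ratio tends to one. The growth is logarithmic at $\xi=\xi_0$, and otherwise it is proportional to $t^\chi$, where*

$$\chi=\begin{cases}2\xi+1-1/\nu,&\xi_0<\xi\le0,\\[2pt] 2\xi+1+(2\xi-1)/\nu,&0\le\xi\le\xi_1,\\[2pt] \xi+\frac12+2\xi/\nu,&\xi_1\le\xi\le\xi_c,\\[2pt] 2\xi+1,&\xi\ge\xi_c.\end{cases}\tag{26}$$

*For every distance $\delta>0$,*

$$\lim_{t\to\infty}\frac1t\int_0^t\mathrm{Prob}\big(|X_1-X_2|\le\delta\big)\,ds=\begin{cases}0,&\xi<\xi_c,\\[2pt] \Lambda/(\Lambda+\sqrt{4\pi}),&\xi=\xi_c,\\[2pt] 1,&\xi>\xi_c,\end{cases}\tag{27}$$

*where $\Lambda=m(1)/\sqrt{A(1)}$. For $\xi>\xi_0$ with $\xi\ne\xi_c$, the variable $\overline{x(t)}/\sqrt V$ is asymptotically standard normal. For $\xi_0<\xi<\xi_c$ and every $\varphi$ as in Eq. (5), the variable $\ell V^{-1/2}\int\varphi(x/\ell)(P-\langle P\rangle)\,dx$ has the Gaussian limit obtained on replacing $P-\langle P\rangle$ by the solution of*

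$$\partial_tU=\frac a2\partial_x^2U-D|\partial_x|^\nu U-\partial_x\big(\sqrt{am}\,\langle P\rangle\,\zeta\big),\qquad U(x,0)=0,\tag{28}$$

*where $\zeta$ is a unit space-time white noise.*

To complete the proof, we read off from Eq. (7) that

$$p\sim\frac{\Gamma(1+1/\nu)}{\pi(2Dt)^{1/\nu}}\quad(\xi<\xi_1),\qquad p=p(1)\,t^{-1/\nu}\quad(\xi=\xi_1),\qquad p\sim\frac1{\sqrt{4\pi A}}\quad(\xi>\xi_1).$$

In every case $p$ is comparable to $1/\ell$. Since $m\propto t^{2\xi/\nu}$ for $\xi>0$, the ratio $m/\ell$ tends to zero, to a positive constant, or to infinity according as $\xi<\xi_c$, $\xi=\xi_c$, or $\xi>\xi_c$.

Let $\xi<\xi_c$. In Eq. (14) take $f=u^2a(s)m(s)/[\alpha m(1)]$. On the support of $c_\epsilon$ we have $u(s,X_1)u(s,X_2)=u(s,Y)^2+O(\epsilon)$, so Eq. (14) evaluates the part of $Q$ accumulated after time $s_0t$. With $u=1$ and $s_0=\frac12$ it gives

$$V(t)-V(t/2)\sim\int_{t/2}^tamp\,ds.$$

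Summing over dyadic intervals proves the assertions about $V$, and Eq. (27) follows from Eq. (11).

If also $\xi>\xi_0$, the quantity $m_0/\alpha$ of Eq. (12) tends to zero. For $\xi\ge\xi_1$ this holds because $\alpha$ is bounded below. For $\xi<\xi_1$ the quantity is of order $t^{-(2\xi+1)(1-1/\nu)}$ if $\xi\ge0$, and of order $t^{-\chi}$ if $\xi<0$. Thus Eq. (14) holds in $L^1$. The part of $Q$ before time $s_0t$ has mean $O(V(s_0t))$, and $V(s_0t)/V(t)\to s_0^\chi$. Letting $s_0\to0$, we find that $Q/V$ converges in probability to the limiting variance given by Eq. (28). The central limit theorem for continuous martingales gives the Gaussian limits.

For $\xi\ge\xi_c$, Eq. (19) shows that $V/A$ and the time average in Eq. (27) both tend to the constant $q$ found above. This constant equals $\lim mp/(1+mp)$. For $\xi>\xi_c$ and $u=1$ we have $Q\le A$ and $\langle Q\rangle/A\to1$, so the center is again asymptotically normal. This completes the proof.

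From Eq. (26), the packet center is superdiffusive exactly when

$$\xi>\max\Big(\frac1{2\nu+2},\ \frac\nu{2\nu+4}\Big).$$

At $\nu=2$ this is the threshold $1/4$ of Ref. 15. Lowest-order perturbation theory in $b$ gives the exponent $2\xi+1-1/\nu$, which is too small whenever $\nu<2$ and $\xi>0$. It is correct for $\nu=2$ because the growth of $m$ then cancels the additional spreading caused by the force. For $\nu=2$ and $\xi>0$, Eq. (25) becomes

$$\big\langle\,\overline{x(t)}^{\,2}\big\rangle\sim\frac{b^2}{4\xi+1}\sqrt{\frac{\pi(2\xi+1)}{2\kappa D}}\;t^{2\xi+1/2}.\tag{29}$$

The same estimates give the delta-correlated limit $\epsilon\to0$ at fixed $t$, for $\xi\ge0$. Here $\eta/\epsilon\to0$, so $m$ is given by Eq. (16), and $m/\ell$ is of order $\epsilon^{5/2-3/\nu}$. For $\nu<6/5$ this ratio diverges, so the packet collapses and $V\sim A$.

For $\nu>6/5$, Eq. (14) applies with $\alpha\to1$. Early times are negligible, because summing Eq. (11) over dyadic intervals gives $V(s_0)\le Cm_0(1)s_0^{\xi+1/2}$ in reduced units. Hence $V\sim\int_0^tamp\,ds$, which is of order $\epsilon^{3/2-3/\nu}$. The limit is finite only for $\nu=2$, and it then equals the right side of Eq. (29) at every $t$. The dependence on $b$, $D$ and $t$ proposed in Ref. 15 is thus exact for the packet center, but the amplitude depends on the regularization through $\kappa$.

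For $\xi=0$ and $m_*<\infty$, which includes the limit $\epsilon\to0$ at $\nu=6/5$, Eqs. (19) and (22) determine the whole limiting process. We use the following theorem [13,14]. For every finite measure $\varpi$ on $[0,1]$, there is a unique law of Brownian motions started at zero with covariations $\int\mathbf 1\{B_i=B_j\}\,ds$ such that the maximum of each subset has drift $2\int\sum_{k=0}^{N-2}(1-y)^k\,\varpi(dy)$, where $N$ counts the members at the maximum.

Let $G$ be the distribution function of $S_1$. Since $e_{n+1}-e_n=\int G^n(1-G)\,dx$ and $S_1$ is symmetric, the tracers converge to these sticky Brownian motions with

$$\varpi(dy)=\frac{y(1-y)}{2m_*e_2}\,dG^{-1}(y).\tag{30}$$

For $\nu=2$ this is Warren's theorem [12]. For $\nu<2$ the jumps disappear from the limiting paths, yet the stable law still decides how a cluster splits.

In conclusion, we have determined the long-time motion of the packet center for the one-dimensional space-fractional Fokker-Planck equation, for all $1<\nu\le2$ and $\xi>-1/2$ and at any force strength. Compression by the force replaces the correlation length $\epsilon$ by the length $m$, and the packet collapses when $m$ outgrows the width of the averaged density. This happens at a finite $\xi_c$ for every Lévy exponent $1<\nu<2$, and never for Brownian noise. The amplitudes in Eq. (25) are explicit except at $\xi=0$ with $\nu<2$, where they require Eq. (18). The time-fractional equation of Ref. 15 and higher dimensions are not covered by these arguments.
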